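\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lcm}{\operatorname{lcm}}

\title{New Constructions of Perfect Polyphase Sequences
and a Disproof of Mow's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mow conjectured in 1996 that a perfect sequence of period $N$ over the
$H$th roots of unity exists if and only if $H$ is a multiple of an
explicit number $H_0(N)$. We disprove this conjecture, both as a
divisibility statement and as a formula for the smallest alphabet.

The conjecture requires $p^{\lceil a/2\rceil}$ to divide $H$ whenever
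$p^a$ divides $N$. For every prime $p$ we construct perfect sequences
whose periods are divisible by arbitrarily high powers of $p$, while
$p^2$ does not divide $H$. For every prime $p\equiv1\pmod 4$ we also
construct perfect sequences with $H=\frac{p+1}{2p}H_0(N)$. The first of
these has period $18000$ and uses $180$ phases, against the conjectured
minimum of $300$. The sequences are obtained by filtering upsampled rows
of a Fourier matrix with perfect sequences that contain a zero, and then
interlocking the outputs. Explicit examples accompany each construction.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{ sequence} is perfect if its periodic autocorrelation
(AC) vanishes at every nonzero lag. Perfect sequences of constant modulus
serve as training signals, synchronization preambles and radar waveforms,
and they are an ingredient of many zero-correlation zone (ZCZ) families.
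A transmitter has only finitely many phases at its disposal. It is
therefore natural to ask for which pairs $(N,H)$ there is a perfect
sequence of period $N$ whose entries are $H$th roots of unity.
Equivalently, one asks when a circulant Butson Hadamard matrix of order
$N$ over these roots exists.

The classical constructions are those of Heimiller and Frank
\cite{Heimiller,Frank}, Chu \cite{Chu} and Milewski \cite{Milewski}, with
generalizations in \cite{KSW,Popovic}. Mow \cite{Mow} unified them. For
each $N$, his construction reaches an alphabet size $H_0(N)$, recalled in
Definition~\ref{def:H0}. Supported by exhaustive searches, he conjectured
that $H$ must always be a multiple of $H_0(N)$; see also the survey
\cite{Schmidt}.

The subsequent results known to us all agree with this conjecture.
Turyn's character method \cite{Turyn} and its descendants exclude many
pairs $(N,H)$ \cite{MaNg,Duc}. Duc and Schmidt \cite{DucSchmidt} proved
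the conjecture when $N$ is a prime power. The case $H=2$ is the circulant
Hadamard conjecture, a proof of which was announced recently
\cite{OpenAI}. To our knowledge, no perfect sequence with
$H_0(N)\nmid H$ has been reported.

In this paper we show that the conjecture is false. Our construction
shares the idea of tiling supports with
the direct synthesis method of Liu, Chen and Su \cite{LCS} for ZCZ
families. They upsample the rows of a discrete Fourier transform (DFT)
matrix and filter them by an upsampled perfect sequence. The supports are
arranged so that each output sample receives exactly one nonzero product,
and hence is a root of unity. Our building blocks have the same form, with a filter that
has one zero per period. Such a filter can have energy $p^r$ although its
entries are roots of unity of order prime to $p$, and this is where
phases are saved. The zero leaves gaps in the output, and our main task
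is to fill them exactly.

We obtain two families. In the first (Theorem~\ref{thm:local}), the power
of a prime $p$ in the period is arbitrary, while its power in the
alphabet size stays bounded. In the second (Theorem~\ref{thm:small}), the
alphabet is strictly smaller than $H_0(N)$, by a factor that approaches
$2$. It follows that $H_0(N)$ is not the smallest alphabet size for a
positive proportion of all periods. We also show that the conjectured
condition is necessary at each prime that divides $N$ exactly once
(Theorem~\ref{thm:simple}).

Section~\ref{sec:def} fixes the notation and describes the filters.
Section~\ref{sec:tiles} gives the synthesis rule and a first
counterexample that can be checked by hand. The two families are
constructed in Sections~\ref{sec:local} and~\ref{sec:small}, each with
remarks and examples. Section~\ref{sec:concl} concludes, and two proofs
are placed in the appendices.

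\section{Definitions and Fundamental Properties}\label{sec:def}
We write $W_H=\exp(2\pi\sqrt{-1}/H)$, and $\Omega_H$ for the group of
$H$th roots of unity. The exponent of a prime $p$ in $N$ is $\nu_p(N)$,
and $(\cdot)^*$ is complex conjugation.

\begin{definition}
The AC function and the DFT of a sequence $u$ of period $N$ are
\[
\theta_u(\tau)=\sum_{k=0}^{N-1}u(k)u^*(k-\tau),\qquad
\hat u(f)=\sum_{k=0}^{N-1}u(k)W_N^{-fk}.
\]
The sequence is \emph{perfect} if $\theta_u(\tau)=0$ for all
$\tau\not\equiv0\pmod N$. It is an \emph{$H$-PSK sequence} if all its
entries lie in $\Omega_H$.
\end{definition}

The DFT of $\theta_u$ is $|\hat u|^2$. Thus $u$ is perfect if and only if
$|\hat u|^2$ is constant, and the constant is then $\sum_k|u(k)|^2$.

\begin{definition}\label{def:H0}
Write $N=s\rho^2$ with $s$ square-free. Put $H_0(N)=2s\rho$ if
$N\equiv2\pmod4$, and $H_0(N)=s\rho$ otherwise.
\end{definition}

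A perfect $H_0(N)$-PSK sequence exists for every period $N$ \cite{Mow}.

\begin{conjecture}[Mow \cite{Mow}]\label{conj:mow}
A perfect $H$-PSK sequence of period $N$ exists if and only if
$H_0(N)\mid H$.
\end{conjecture}

In particular, the conjecture asserts that
\begin{equation}\label{eq:local}
\nu_p(H)\ge\lceil\nu_p(N)/2\rceil\quad\text{for every prime }p,
\end{equation}
and that $H\ge H_0(N)$.

\begin{definition}
A \emph{punctured perfect sequence} is a perfect sequence with exactly
one zero per period, all other entries having modulus $1$.
\end{definition}

The following sequences are classical; see \cite{DGS,Berman,Ipatov,Lee}
for this construction and its relatives. We include the proof because we
need the formula itself.

\begin{lemma}\label{lem:punct}
Let $q\ge3$ be a prime power, $\alpha$ a primitive element of
$\F_{q^2}$, and $\Tr$ the trace from $\F_{q^2}$ to $\F_q$. Let $\chi$ be
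a multiplicative character of $\F_{q^2}$ that is nontrivial on
$\F_q^\times$, with $\chi(0)=0$. Then
\begin{equation}\label{eq:D}
D(l)=\chi^*(\Tr\alpha^l)\,\chi(\alpha)^l,\qquad l\in\Z,
\end{equation}
is a punctured perfect sequence of period $q+1$, so $|\hat D|^2=q$. Its
nonzero entries lie in $\Omega_{q^2-1}$, and the position of its zero
does not depend on $\chi$.
\end{lemma}
\begin{IEEEproof}
The value $\chi^*(\Tr x)\chi(x)$ depends only on the line $\F_qx$. One
period of $\alpha^l$ meets each of the $q+1$ lines once, and the trace
vanishes on exactly one of them.

Let $\tau\not\equiv0\pmod{q+1}$ and $\beta=\alpha^{-\tau}\notin\F_q$.
Then
\[
\theta_D(\tau)=\chi^*(\beta)\sum\chi\bigl(\Tr(\beta x)/\Tr x\bigr),
\]
summed over the $q$ lines on which $\Tr x\ne0$. The map
$x\mapsto(\Tr x,\Tr\beta x)$ is a linear bijection onto $\F_q^2$. Hence
the quotient takes each value in $\F_q$ once, and the sum is $0$.
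\end{IEEEproof}

\section{Synthesis from Tiles}\label{sec:tiles}
\subsection{Preliminaries}
Let $n$ and $m$ be coprime. We identify $\Z_{nm}$ with
$\Z_n\times\Z_m$ by $k\mapsto(k\bmod n,\,k\bmod m)$. Up to the order of
the frequencies, the DFT then becomes
\[
\hat T(f,g)=\sum_{x\in\Z_n}\sum_{y\in\Z_m}T(x,y)W_n^{-fx}W_m^{-gy}.
\]

\begin{definition}
A \emph{tile} with \emph{band} $F\subseteq\Z_n$ is a function $T$ on
$\Z_n\times\Z_m$ whose nonzero values have modulus $1$ and which
satisfies, for all $g$,
\[
|\hat T(f,g)|^2=
\begin{cases}n,&f\in F,\\0,&f\notin F.\end{cases}
\]
\end{definition}

A translate of a tile is a tile with the same band. By Parseval's
identity,
\begin{equation}\label{eq:size}
|\operatorname{supp}T|=|F|.
\end{equation}

\subsection{Synthesis Process}
\begin{lemma}\label{lem:synth}
Suppose that finitely many tiles $T$ carry labels
$\xi(T)\in\{0,\dots,m-1\}$ in such a way that
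\begin{enumerate}
\item[(i)] the supports of all the tiles partition $\Z_n\times\Z_m$;
\item[(ii)] for each of the $m$ labels, the bands of the tiles with that
label partition $\Z_n$.
\end{enumerate}
Then, for any integers $y_T$,
\begin{equation}\label{eq:u}
u(k)=\sum_T T(k,k)\,W_{m^2}^{\xi(T)(k-y_T)}
\end{equation}
is a perfect sequence of period $nm^2$ with entries of modulus $1$.
\end{lemma}
\begin{IEEEproof}
By (i), exactly one term of (\ref{eq:u}) is nonzero for each $k$. Put
\[
s_\xi(k)=\sum_{\xi(T)=\xi}W_{m^2}^{-\xi y_T}\,T(k,k).
\]
This sequence has period $nm$. By (ii), exactly one tile contributes at
each frequency, so $|\hat s_\xi|^2=n$.

Now $u=\sum_\xi u_\xi$, where $u_\xi(k)=s_\xi(k)W_{m^2}^{\xi k}$. Writing
$k=k_0+nml$, we find
\[
\hat u_\xi(f)=\sum_{k_0=0}^{nm-1}s_\xi(k_0)W_{nm^2}^{(n\xi-f)k_0}
\;\sum_{l=0}^{m-1}W_m^{(n\xi-f)l}.
\]
This equals $m\,\hat s_\xi\bigl((f-n\xi)/m\bigr)$ if
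$f\equiv n\xi\pmod m$, and $0$ otherwise. Since $\gcd(n,m)=1$, each $f$
selects exactly one $\xi$. Hence $|\hat u(f)|^2=nm^2$ for all $f$.
\end{IEEEproof}

The offsets $y_T$ control the alphabet. Suppose that $T$ is supported in
$\Z_n\times(y_T+K)$, where $K$ is the subgroup of $\Z_m$ of order
$\kappa$. If $T(k,k)\neq0$, then $k=y_T+(m/\kappa)l$ for an integer $l$,
and
\begin{equation}\label{eq:entry}
u(k)=T(k,k)\,W_{m\kappa}^{\xi(T)l}.
\end{equation}

\begin{remark}(Relation to earlier methods)
The sequences $u_\xi$ have identically zero cross-correlation, and their
AC functions vanish unless $nm\mid\tau$. They form an $(nm^2,m,nm-1)$ ZCZ
family with the same correlation pattern as the PS-like sequences of
\cite{LCS}. Condition (i) says, in the terminology of that paper, that
the supports form an orthogonal tone decomposition of the all-one
sequence. The modulation in (\ref{eq:u}) is that of Frank sequences
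\cite{Frank,KSW}. Adding blocks with complementary spectra is also a
known device for difference sets and perfect ternary arrays
\cite{DavisJedwab,ArasuDillon}. Our contribution is the choice of tiles
and their packing.
\end{remark}

\subsection{A First Example}
\begin{example}(Period $784$ with $98$ phases)\label{ex:784}
Let $n=16$ and $m=7$, and let $\delta_x$ be the unit pulse at $x$. The
ternary sequence $D=(-1,1,1,0,1,0,0)$ is perfect, with $|\hat D|=2$.
Hence the following four functions are tiles:
\[
\begin{array}{ll}
(\delta_0-\delta_8)(x)\,D(y),&\text{band } f\text{ odd};\\
(\delta_0+\delta_8)(x)\,D(y),&\text{band } f\text{ even};\\
(\delta_0-\delta_4+\delta_8-\delta_{12})(x)\,\delta_0(y),
&\text{band } f\equiv2\pmod4;\\
(\delta_0+\delta_4+\delta_8+\delta_{12})(x)\,\delta_0(y),
&\text{band } f\equiv0\pmod4.
\end{array}
\]
Each of the labels $0,\dots,5$ receives translates of the first, third
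and fourth tiles. Label $6$ receives translates of the first two.
Table~\ref{tab:784} shows the placement, from which (i) and (ii) can be
read off.

Lemma~\ref{lem:synth}, with all $y_T=0$, shows that the sequence in the
table is perfect. Its entries lie in $\Omega_{98}$. Since $H_0(784)=28$
does not divide $98$, Conjecture~\ref{conj:mow} is false.
\end{example}

\begin{table}[ht]
\caption{A perfect $98$-PSK sequence of period $784$}
\label{tab:784}
\centering
$\begin{array}{c|cccccccccccccccc}
y\backslash x&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15\\\hline
0&\bar0&\bar1&\bar2&\bar3&\bar4&\bar5&\bar6&\bar6&0&1&2&3&4&5&6&\bar6\\
1,2,4&0&1&2&3&4&5&6&6&\bar0&\bar1&\bar2&\bar3&\bar4&\bar5&\bar6&6\\
3&0&0&1&1&0&\bar0&1&\bar1&0&0&1&1&0&\bar0&1&\bar1\\
5&2&2&3&3&2&\bar2&3&\bar3&2&2&3&3&2&\bar2&3&\bar3\\
6&4&4&5&5&4&\bar4&5&\bar5&4&4&5&5&4&\bar4&5&\bar5
\end{array}$

\medskip
Here $x=k\bmod16$ and $y=k\bmod7$. An entry $\xi$ means
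$u(k)=W_{49}^{\xi k}$, and $\bar\xi$ means $u(k)=-W_{49}^{\xi k}$.
\end{table}

\section{Periods Divisible by a High Prime Power}\label{sec:local}
Throughout this section $p$ is a prime, $a\ge3$, and $n=p^a$. The
subgroup of $\Z_n$ of order $p^i$ is $C_i=p^{a-i}\Z_n$.

\subsection{Two Kinds of Tiles}
Let $r\le i\le a$, and let $\phi$ be a sequence of period $p^r$. Define
$P$ on $\Z_n$ by $P(p^{a-i}z)=\phi(z)$, with $P=0$ outside $C_i$. Summing
over $z$ modulo $p^i$ gives
\begin{equation}\label{eq:comb}
\hat P(f)=
\begin{cases}
p^{i-r}\,\hat\phi(f/p^{i-r}),&p^{i-r}\mid f,\\
0,&\text{otherwise}.
\end{cases}
\end{equation}

For $1\le i\le a$ and $0\le c<p$, let $P_{i,c}$ be obtained in this way
from $\phi(z)=W_p^{cz}$, a row of the DFT matrix of order $p$. Then
$\hat P_{i,c}$ equals $p^i$ on
\[
F_{i,c}=\{f\in\Z_n: f\equiv cp^{i-1}\!\!\pmod{p^i}\}
\]
and vanishes elsewhere. For every $d\geq1$, the sets $F_{i,c}$ with
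$i\le d$ and $c\ne0$, together with $F_{d,0}$, partition $\Z_n$.

We choose integers $J,b,e$ and a short list of sequences $\phi$ as
follows.
\[
\begin{array}{l|c|c|c|l|c}
\text{case}&J&b&e&\phi(z)&\text{nonzero }|\hat\phi|^2\\\hline
a\text{ even}&(a-2)/2&J+1&1&W_p^{cz},\ 0\le c<p&p^2\\
a\text{ odd},\ p\text{ odd}&(a-1)/2&J+1&1&W_p^{z^2}&p\\
a\text{ odd},\ p=2&(a-3)/2&J+2&2&W_4^{z^2+cz},\ c=0,1&8
\end{array}
\]
In each case the listed sequences have period $p^{b-J}$ and entries in
$\Omega_{p^e}$, and the supports of their DFTs partition
$\Z_{p^{b-J}}$. Moreover,
\begin{equation}\label{eq:aJ}
a\ge2J+1,\qquad q_i:=p^{a-2i}\ge3\quad(1\le i\le J).
\end{equation}
Put
\[
M=\lcm(q_1+1,\dots,q_J+1),\qquad E=\lcm(q_1^2-1,\dots,q_J^2-1),
\]
with $M=E=1$ if $J=0$. Both numbers are prime to $p$. Let $m$ be a
multiple of $M$ with $p\nmid m$, and let $K_i$ be the subgroup of $\Z_m$
of order $q_i+1$.

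\begin{definition}
For $1\le i\le J$ and $0\le c<p$, a \emph{punctured tile of type
$(i,c)$} is
\[
T\bigl(x,\,lm/(q_i+1)\bigr)=P_{i,c}(x)\,D(l),
\]
extended by zero outside $\Z_n\times K_i$. Here $D$ is a sequence
(\ref{eq:D}) with $q=q_i$, and $\alpha$ is fixed for each $i$. We call
$i$ the \emph{level} of the tile.
\end{definition}

This is the circular convolution of an upsampled DFT row with an
upsampled punctured perfect sequence, and each output sample contains at
most one nonzero product. Since $p^{2i}q_i=n$, it is a tile with band
$F_{i,c}$. Its support is $C_i\times(K_i\text{ minus one point})$, and is
the same for all tiles of level $i$.

\begin{definition}
For each $\phi$ in the list above, define $Q$ on $\Z_n$ by
$Q(p^{a-b}z)=\phi(z)$, with $Q=0$ outside $C_b$. The functions
$Q(x)\delta_0(y)$ are the \emph{solid tiles}.
\end{definition}

By (\ref{eq:comb}), the nonzero values of $|\hat Q|^2$ are
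$p^{2J}|\hat\phi|^2=n$. So these are tiles, and their bands partition
$p^J\Z_n$. We call a coset of $C_b\times\{0\}$ a \emph{column}. Any solid
tile can be translated to fill any given column.

\subsection{Packing Procedure}
We give the labels their tiles in two ways.
\begin{itemize}
\item A label of \emph{depth} $d$, where $1\le d\le J$, receives one
punctured tile of each type $(i,c)$ with $i\le d$ and $c\ne0$, and one of
type $(d,0)$.
\item A \emph{full} label receives one punctured tile of each type
$(i,c)$ with $i\le J$ and $c\ne0$, and one copy of each solid tile.
\end{itemize}
In both cases the bands partition $\Z_n$.

We take $s_i$ labels of depth $i$ and make the remaining labels full. The
number of tiles of level $i$ is then
\[
R_i=(p-1)(m-s_1-\dots-s_{i-1})+s_i.
\]
Choose $s_1,\dots,s_J$ in turn so that
\begin{equation}\label{eq:div}
0\le s_i<p^{b-i},\qquad p^{b-i}\mid R_i.
\end{equation}

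\begin{lemma}\label{lem:pack}
Suppose that $s_1+\dots+s_J\le m$ and
\begin{equation}\label{eq:room}
\sum_{i=1}^J\left\lceil\frac{R_i(q_i+1)}{p^{b-i}M}\right\rceil
\le\frac{p^{a-b}m}{M}.
\end{equation}
Then the tiles can be translated so that their supports partition
$\Z_n\times\Z_m$.
\end{lemma}
\begin{IEEEproof}
Take $p^{b-i}$ tiles of level $i$ and translate them in the first
coordinate by representatives of $C_b/C_i$. Their supports are disjoint
and cover all of $C_b\times K_i$ except one column. Call this arrangement
a \emph{stack}. By (\ref{eq:div}), the tiles of level $i$ form
$R_i/p^{b-i}$ stacks.

Let $K$ be the subgroup of $\Z_m$ of order $M$, and call a coset of
$C_b\times K$ a \emph{cell}. There are $p^{a-b}m/M$ cells. A cell splits
into $M/(q_i+1)$ cosets of $C_b\times K_i$, so it holds that many stacks
of level $i$. By (\ref{eq:room}), all stacks can be placed disjointly,
with each cell used for at most one level.

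The uncovered set is a union of columns. By (\ref{eq:size}), the support
sizes of the tiles of any one label add up to $n$, so those of all tiles
add up to $nm$. Hence the number of uncovered columns equals the number
of solid tiles. Place one solid tile in each.
\end{IEEEproof}

\begin{theorem}\label{thm:local}
Let $p$ be a prime and $a\ge3$, and let $e$, $M$ and $E$ be as above. For
every sufficiently large multiple $m$ of $M$ with $p\nmid m$, there is a
perfect $H$-PSK sequence of period $N=p^am^2$, where
\[
H=\lcm(p^e,\,E,\,Mm).
\]
Thus $\nu_p(N)=a$, while $\nu_p(H)=1$ if $p$ is odd or $a$ is even, and
$\nu_2(H)=2$ in the remaining case. If $a=3$ and $p$ is odd, every
multiple $m$ of $p+1$ with $p\nmid m$ may be used.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:local}.
\end{IEEEproof}

\begin{remark}(Extent of the failure)
These sequences violate (\ref{eq:local}) for every odd $p$ and $a\ge3$,
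and for $p=2$ and every $a\ge4$. No inequality that forces $\nu_p(H)$ to
grow with $\nu_p(N)$ can hold, for any prime $p$. This contrasts with
periods that are prime powers, for which (\ref{eq:local}) is a theorem
\cite{DucSchmidt}. For fixed $p$ and $a$ we also have $H=O(\sqrt N)$, so
the alphabets have the same order of magnitude as Frank's.
\end{remark}

\subsection{Examples}
\begin{example}(Period $400$ with $150$ phases)\label{ex:400}
Take $p=2$, $a=4$ and $m=M=5$. A character of order $3$ in
Lemma~\ref{lem:punct} gives a filter with nonzero entries in $\Omega_3$.
Here $s_1=1$ and $R_1=6$, so three stacks are placed in four cells. The
eight uncovered columns take the solid tiles of the four full labels. By
(\ref{eq:entry}), the entries lie in $\Omega_{150}$, whereas
$H_0(400)=20$.
\end{example}

\begin{example}(Period $432$ with $48$ phases)
Take $p=a=3$ and $m=M=4$. Then $s_1=1$ and $R_1=9$. Three stacks occupy
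the three cells, and three solid tiles fill the gaps. The alphabet size
is $\lcm(3,8,16)=48$, whereas $H_0(432)=36$.
\end{example}

\section{Alphabets Below the Conjectured Minimum}\label{sec:small}
\subsection{Label-Dependent Filters}
For $a=3$ and $p$ odd, the construction above removes a factor $p$ from
$H_0(N)=p^2m$. However, the phase $W_{mM}^{\xi l}$ in (\ref{eq:entry})
introduces a factor $M=p+1$. We now recover half of that factor by
matching the filter to the label.

\begin{theorem}\label{thm:small}
Let $p\equiv1\pmod4$ be a prime, and let $m$ be an odd multiple of
$2(p+1)$ with $p\nmid m$. There is a perfect $H$-PSK sequence of period
$N=p^3m^2$ with
\[
H=\frac{p(p+1)m}{2}=\frac{p+1}{2p}\,H_0(N).
\]
\end{theorem}
\begin{IEEEproof}
We use the construction of Theorem~\ref{thm:local} with $a=3$, so that
$J=1$ and $M=p+1$. Note that $M\equiv2\pmod4$ and $m\equiv4\pmod8$. Hence
$mM/8$ is odd, and $H'=mM/2$ is divisible by $m$ and by $4$.

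Since $8\mid p^2-1$, there are characters $\chi_0,\chi_1$ of $\F_{p^2}$
with
\[
\chi_0(\alpha)=W_4,\qquad\chi_1(\alpha)=W_8.
\]
The group $\F_p^\times$ is generated by $\alpha^M$, and
$\chi_0(\alpha^M)=-1$, $\chi_1(\alpha^M)=\pm W_4$. So both characters are
nontrivial on $\F_p^\times$ and map it into $\Omega_4$.

Let $D_0,D_1$ be the corresponding sequences (\ref{eq:D}). In every
punctured tile with label $\xi$, use the filter $D_\epsilon$ with
$\epsilon\equiv\xi\pmod2$. The two filters have the same support, so the
packing is unaffected. Let $(x_T,y_T)$ be the translation applied to $T$,
and use this $y_T$ in Lemma~\ref{lem:synth}. We obtain a perfect sequence
$u$ of period $p^3m^2$.

On a solid tile, (\ref{eq:entry}) with $\kappa=1$ gives
$u(k)\in\Omega_p\Omega_m$. On a punctured tile, write $k=y_T+(m/M)l$.
Then (\ref{eq:D}) and (\ref{eq:entry}) give
\[
u(k)=P_{1,c}(k-x_T)\cdot\chi_\epsilon^*(\Tr\alpha^l)\cdot
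\bigl(\chi_\epsilon(\alpha)\,W_{mM}^{\xi}\bigr)^l .
\]
The first factor lies in $\Omega_p$ and the second in $\Omega_4$. For the
third, we have
\[
\chi_0(\alpha)=W_{mM}^{mM/4},\qquad \chi_1(\alpha)=W_{mM}^{mM/8},
\]
where the first exponent is even and the second is odd. By the choice of
$\epsilon$, the number $\chi_\epsilon(\alpha)W_{mM}^\xi$ is an even power
of $W_{mM}$, so it lies in $\Omega_{H'}$.

All entries therefore lie in $\Omega_{pH'}$. Finally, $N=p\,(pm)^2$ is
divisible by $4$, so $H_0(N)=p^2m$.
\end{IEEEproof}

\begin{corollary}\label{cor:density}
For every $N'$ prime to $30$, there is a perfect sequence of period
$N=18000N'$ with alphabet size $\frac35H_0(N)$. In particular, $H_0(N)$
fails to be the smallest alphabet size for a set of periods of positive
lower density.
\end{corollary}
\begin{IEEEproof}
Take $p=5$ and $m=12$ in Theorem~\ref{thm:small}, and multiply the
sequence termwise by a perfect $H_0(N')$-PSK sequence of period $N'$. The
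periods are coprime, so the AC function of the product is the product of
the two AC functions. The product is therefore perfect. It uses
$180H_0(N')$ phases, and $H_0(N)=300H_0(N')$.
\end{IEEEproof}

\subsection{Constraints and Comparisons}
The repeated prime factor in our periods cannot be avoided. We record
this for completeness, using a valuation argument in the tradition of
\cite{Turyn}.

\begin{theorem}\label{thm:simple}
Suppose that a perfect $H$-PSK sequence of period $N$ exists and that
$\nu_p(N)=1$. Then $p\mid H$, and $4\mid H$ if $p=2$. In particular,
Conjecture~\ref{conj:mow} holds for square-free $N$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:simple}.
\end{IEEEproof}

Table~\ref{tab:comp} compares the constructions.

\begin{table}[ht]
\caption{Perfect $H$-PSK sequences of period $N$}
\label{tab:comp}
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
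\hline
&Period $N$&Alphabet size $H$&$H_0(N)\mid H$?\\\hline
Frank \cite{Frank}&$\rho^2$&$\rho$&Yes\\\hline
Chu \cite{Chu}&any&$N$ (odd $N$), $2N$ (even $N$)&Yes\\\hline
Mow \cite{Mow}&any&$H_0(N)$&Yes\\\hline
Theorem~\ref{thm:local}&$p^am^2$&$\lcm(p^e,E,Mm)$&No, unless $p^a=8$\\\hline
Theorem~\ref{thm:small}&$p^3m^2$&$\frac{p+1}{2p}H_0(N)$&No, and $H<H_0(N)$\\\hline
\end{tabular}
\end{table}

\begin{remark}(Completeness of the unified construction)
Mow also conjectured that his construction produces every perfect
polyphase sequence \cite{Mow}. For a period $\rho^2$ it produces the
generalized Frank sequences of \cite{KSW}, in which the quotient
$u(k+\rho)/u(k)$ takes every value in $\Omega_\rho$. This is impossible
in Examples~\ref{ex:784} and~\ref{ex:400}, where $\rho\nmid H$. So that
conjecture is false as well.
\end{remark}

\begin{remark}(What is not decided)
Conjecture~\ref{conj:mow} would imply $N\le H^2$. All our sequences
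satisfy this weaker inequality; in Theorem~\ref{thm:small}, for instance,
$N/H^2=4p/(p+1)^2$. We do not decide whether it always holds. Nor do we
decide whether $p^2\mid N$ forces $p\mid H$.
\end{remark}

\subsection{Example}
\begin{example}(Period $18000$ with $180$ phases)
Let $p=5$, $n=125$ and $m=12$. Choose $\alpha\in\F_{25}$ with
$\alpha^2=\alpha+3$. Then $\alpha^6=2$, and the traces of
$\alpha^0,\dots,\alpha^5$ are $2,1,2,0,1,1$. The two filters are
\[
D_0=(W_4^2,\,W_4^1,\,W_4^0,\,0,\,W_4^0,\,W_4^1),\qquad
D_1=(W_8^2,\,W_8^1,\,W_8^4,\,0,\,W_8^4,\,W_8^5).
\]
Each of the twelve labels receives tiles of types $(1,1),\dots,(1,4)$.
Labels $0$ and $1$ also receive a tile of type $(1,0)$, and each of the
other ten receives a solid tile. Even labels use $D_0$ and odd labels use
$D_1$.

Translate the $50$ punctured tiles, in any order, by the $50$ vectors
$(x_T,y_T)$ with $0\le x_T<25$ and $y_T\in\{0,1\}$. They cover exactly
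the points with $y\notin\{6,7\}$. Translate the $10$ solid tiles by the
vectors with $0\le x_T<5$ and $y_T\in\{6,7\}$. Formula (\ref{eq:u}) now
gives a perfect $180$-PSK sequence of period $18000$. The conjectured
minimum is $H_0(18000)=300$.
\end{example}

\section{Conclusion}\label{sec:concl}
We have constructed two families of perfect polyphase sequences that
contradict Mow's conjecture. The first shows that the power of a prime in
the alphabet size need not grow with its power in the period. The second
shows that the conjectured minimum alphabet can be reduced, by a factor
approaching $2$.

Both families rest on the same mechanism. A punctured perfect sequence
supplies a power of $p$ to the spectral energy without requiring phases
of $p$-power order. Its gaps are aligned into columns, and the columns
are filled by tiles that carry the remaining frequencies. The true
minimum alphabet size for a general period remains to be determined.

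\appendices
\section{Proof of Theorem~\ref{thm:local}}\label{app:local}
We first verify the hypotheses of Lemma~\ref{lem:pack}. The $s_i$ are
bounded independently of $m$, so $\sum_is_i\le m$ for large $m$.

Multiply (\ref{eq:room}) by $p^bM$. The right side becomes $p^am$. Since
$R_i<(p-1)m+p^b$ and $p^i(q_i+1)=p^{a-i}+p^i$, the left side is at most
\begin{align*}
\sum_{i=1}^J\bigl(R_i\,p^i(q_i+1)+p^bM\bigr)
&\le m(p-1)\sum_{i=1}^J\bigl(p^{a-i}+p^i\bigr)+\gamma\\
&=m\bigl(p^a-p^{a-J}+p^{J+1}-p\bigr)+\gamma,
\end{align*}
where $\gamma$ depends only on $p$ and $a$. By (\ref{eq:aJ}) we have
$a-J\ge J+1$, so this is at most $m(p^a-p)+\gamma$. Thus (\ref{eq:room})
holds as soon as $pm\ge\gamma$.

If $a=3$ and $p$ is odd, then $J=1$, $b=2$ and $M=p+1$, so $s_1<p<m$.
Condition (\ref{eq:room}) becomes
\[
\left\lceil\frac{(p-1)m}{p}\right\rceil\le\frac{pm}{p+1}.
\]
This holds for every multiple $m$ of $p+1$, because the right side is an
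integer and $(p-1)/p<p/(p+1)$.

Lemma~\ref{lem:pack} now gives condition (i) of Lemma~\ref{lem:synth},
and the assignment of tiles to labels gives condition (ii). Take for
$y_T$ the second coordinate of the translation applied to $T$. Then
(\ref{eq:u}) is a perfect sequence of period $p^am^2$.

On a punctured tile of level $i$, formula (\ref{eq:entry}) with
$\kappa=q_i+1$ shows that
\[
u(k)\in\Omega_p\,\Omega_{q_i^2-1}\,\Omega_{m(q_i+1)}.
\]
On a solid tile, the same formula with $\kappa=1$ shows that
$u(k)\in\Omega_{p^e}\Omega_m$. All these groups are contained in
$\Omega_H$. Since $E$, $M$ and $m$ are prime to $p$, we have
$\nu_p(H)=e$. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:simple}}\label{app:simple}
Write $N=pN'$ and regard the sequence $u$ as a function on
$\Z_p\times\Z_{N'}$. Suppose that the conclusion fails. Then there is a
multiple $L$ of $N'$, prime to $p$, such that all entries of $u$ lie in
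$\Z[W_L]$. Let $\mathcal O$ be the localization of $\Z[W_L]$ at a prime
above $p$. As $p$ is unramified, $\mathcal O$ is a discrete valuation
ring with maximal ideal $p\mathcal O$.

For $g\in\Z_{N'}$ put $v_g(x)=\sum_yu(x,y)W_{N'}^{-gy}$. In the ring
$\mathcal O[z]/(z^p-1)$, consider
\[
A=\sum_{x\in\Z_p}v_g(x)z^x,\qquad B=\sum_{x\in\Z_p}v_g^*(x)z^{-x}.
\]
Since $u$ is perfect, $AB$ takes the value $N$ at every complex $p$th
root of unity. Hence $AB=N$. In particular $A(1)B(1)=pN'$, so one of
$A(1)$ and $B(1)$ is a unit of $\mathcal O$.

Suppose that $A(1)$ is a unit; the other case is symmetric. Because
$z^p-1\equiv(z-1)^p\pmod p$, multiplication by $A$ has determinant
congruent to $A(1)^p$ modulo $p$. So $A$ is invertible, and every
coefficient of $B=NA^{-1}$ lies in $p\mathcal O$.

In either case $v_g(0)v_g^*(0)\in p\mathcal O$, for every $g$. But
Parseval's identity gives $\sum_g|v_g(0)|^2=N'^2$, which is a unit of
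$\mathcal O$. This contradiction proves the first assertion.

For square-free $N$ it follows that $H_0(N)\mid H$. The converse is the
construction of \cite{Mow}. \hfill\IEEEQED

\end{document}
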